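\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\defs}{\coloneqq}
\newcommand{\ol}{\overline}
\newcommand{\intom}{\int_\Omega}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\us}{u_\star}
\newcommand{\vs}{v_\star}
\newcommand{\sob}[1]{W^{#1,2}(\Omega)}
\newcommand{\sobn}{W_N^{2,2}(\Omega)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{A short proof of the stability of homogeneous steady states in a population model with both predator- and prey-taxis}
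\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We revisit the Neumann problem for
\begin{align*}
  \begin{cases}
    u_t = D_1 \Delta u - \chi_1 \nabla \cdot (u \nabla v) + u(\lambda_1 - \mu_1 u + a_1 v) \\
    v_t = D_2 \Delta v + \chi_2 \nabla \cdot (v \nabla u) + v(\lambda_2 - \mu_2 v - a_2 u)
  \end{cases}
\end{align*}
in smooth, bounded domains of dimension at most three.
Fuest showed that nonnegative initial data which are $W^{2,2}$-close to a certain constant steady state
lead to unique global classical solutions.
These converge to the steady state, algebraically in one borderline case and exponentially otherwise.

\noindent
We give a short proof of the whole theorem which needs neither higher-order energy functionals
nor the existence theory for quasilinear parabolic systems.
One linear estimate, obtained from the signs of the entries of $2 \times 2$ matrices,
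yields existence, uniqueness, smoothness and exponential decay.
In the borderline case, it leaves only the two spatial means, which we confine to shrinking rectangles.\\[2pt]
\textbf{AMS Classification (2020):} 35B35 (primary); 35K55, 35K57, 92D25 (secondary)
\end{abstract}

\section{Introduction}
Predators of density $u$ which pursue an evading prey of density $v$ can be modelled by
\begin{align}\label{prob}
  \begin{cases}
    u_t = D_1 \Delta u - \chi_1 \nabla \cdot (u \nabla v) + u(\lambda_1 - \mu_1 u + a_1 v) & \text{in $\Omega \times (0, \infty)$}, \\
    v_t = D_2 \Delta v + \chi_2 \nabla \cdot (v \nabla u) + v(\lambda_2 - \mu_2 v - a_2 u) & \text{in $\Omega \times (0, \infty)$}, \\
    \partial_\nu u = \partial_\nu v = 0 & \text{on $\partial \Omega \times (0, \infty)$}, \\
    u(\cdot, 0) = u_0, \ v(\cdot, 0) = v_0 & \text{in $\Omega$}.
  \end{cases}
\end{align}
Here $\chi_1$ and $\chi_2$ measure the strength of prey-taxis and predator-taxis,
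and the zeroth-order terms are of Lotka--Volterra type.
Such pursuit--evasion systems go back to \cite{TBHB}.

If only one taxis term is present, the diffusion matrix is triangular and scalar parabolic theory is available;
see \cite{JinWang} for prey-taxis and \cite{WuWangShi} for predator-taxis.
Less is known when both act together.
Global weak solutions have been constructed in one dimension \cite{TaoWinkler}
and for variants with nonlinear diffusion and saturated taxis \cite{FuestWeak}.
For closely related kinetics, global classical solutions exist if $\chi_1$ and $\chi_2$ are small \cite{WangWang},
and the Cauchy problem without kinetics is treated in \cite{JinWangCauchy}.

For arbitrary $\chi_1, \chi_2 > 0$, Fuest \cite{Fuest} obtained global classical solutions near homogeneous steady states.
His proof starts from Amann's local theory \cite{Amann},
estimates the time derivatives of six functionals by means of tailored Gagliardo--Nirenberg inequalities
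and combines the results differently in five parameter regimes.
Exponential stability can also be approached through abstract principles of linearized stability
\cite{PotierFerry, PSZ, MW1, MW2}.
These do not cover the borderline case below, where convergence is not exponential.

\paragraph{Main results.}
Our purpose is a short proof of \cite[Theorem~1.1]{Fuest}, which we now state.
We write $\sobn$ for the space of all $\varphi \in \sob2$ whose normal derivative has trace zero.

\begin{theorem}\label{th}
  Let $\Omega \subset \R^n$, $n \in \{1, 2, 3\}$, be a smooth, bounded domain,
  $D_1, D_2, \chi_1, \chi_2 > 0$ and $m_1, m_2 \ge 0$. Assume one of
  \begin{gather}
    \lambda_1 = \lambda_2 = \mu_1 = \mu_2 = a_1 = a_2 = 0, \tag{H1}\label{h1} \\
    \lambda_1, \lambda_2 \ge 0 \quad \text{and} \quad \mu_1, \mu_2, a_1, a_2 > 0, \tag{H2}\label{h2}
  \end{gather}
  and put
  \begin{align*}
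    (\us, \vs) \defs
    \begin{cases}
      \big(\frac{m_1}{|\Omega|}, \frac{m_2}{|\Omega|}\big) & \text{under \eqref{h1}}, \\[4pt]
      \big(\frac{\lambda_1 \mu_2 + \lambda_2 a_1}{\mu_1 \mu_2 + a_1 a_2},
           \frac{\lambda_2 \mu_1 - \lambda_1 a_2}{\mu_1 \mu_2 + a_1 a_2}\big)
        & \text{under \eqref{h2} with $\lambda_2 \mu_1 > \lambda_1 a_2$}, \\[4pt]
      \big(\frac{\lambda_1}{\mu_1}, 0\big) & \text{under \eqref{h2} with $\lambda_2 \mu_1 \le \lambda_1 a_2$}.
    \end{cases}
  \end{align*}
  Then one can find $\eps_0, K_1, K_2 > 0$ such that the following holds for each $\eps \in (0, \eps_0]$.
  Let $u_0, v_0 \in \sobn$ be nonnegative with
  \begin{align*}
    \|u_0 - \us\|_{\sob2} + \|v_0 - \vs\|_{\sob2} < \eps
  \end{align*}
  and, under \eqref{h1}, with $\intom u_0 = m_1$ and $\intom v_0 = m_2$.
  Then \eqref{prob} has exactly one classical solution with
  \begin{align}\label{class}
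    u, v \in C^0([0, \infty); \sobn) \cap C^\infty(\Ombar \times (0, \infty)).
  \end{align}
  Both components are nonnegative and, for all $t > 0$,
  \begin{align}\label{rate}
    \|u(\cdot, t) - \us\|_{\sob2} + \|v(\cdot, t) - \vs\|_{\sob2} \le
    \begin{cases}
      \big(\frac1{K_1 \eps} + K_2 t\big)^{-1} & \text{under \eqref{h2} with $\lambda_2 \mu_1 = \lambda_1 a_2$}, \\[4pt]
      K_1 \eps \ure^{-K_2 t} & \text{otherwise}.
    \end{cases}
  \end{align}
\end{theorem}

We call \eqref{h2} with $\lambda_2 \mu_1 = \lambda_1 a_2$ the \emph{degenerate case}.

\begin{remark}
  In the degenerate case, the bound \eqref{rate} cannot be improved to $o(1/t)$.
  Indeed, constant data with $v_0 > 0$ give spatially constant solutions with $v > 0$ and $v' = -v(a_2 (u - \us) + \mu_2 v)$.
  If $|u - \us| + v = o(1/t)$, then $v' \ge -v/(2t)$ for large $t$,
  so that $\sqrt t\, v$ is eventually nondecreasing, a contradiction.
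\end{remark}

\paragraph{Main ideas.}
The perturbation $w = (u - \us, v - \vs)$ solves $w_t = Lw + B(w, w)$,
where $L$ has constant coefficients and $B$ is bilinear.
On each eigenspace of the Neumann Laplacian, $L$ acts as a $2 \times 2$ matrix.
Except possibly on the constants, this matrix has negative diagonal entries,
and the product of the other two entries is nonpositive.
Its eigenvalues therefore have negative real parts.
This observation replaces the cancellations arranged in \cite{Fuest}, which rest on the same opposite signs.

Summing over the modes gives a linear estimate (Lemma~\ref{lm:lin}) which gains the two derivatives that $B$ loses.
We use it three times: for uniqueness (Lemma~\ref{lm:unique}), for local existence and smoothness (Lemma~\ref{lm:local})
and for exponential decay (Lemma~\ref{lm:exp}).

In the degenerate case, the last step still applies to $w$ minus its mean, because $B$ maps constants to constants.
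The means then solve the Lotka--Volterra equations up to an exponentially small error.
A maximum of three linear functions shows that they converge like $1/t$,
whether or not $\us$ vanishes (Lemma~\ref{lm:deg}).

The individual devices are classical.
Lemma~\ref{lm:lin} is an elementary instance of maximal $L^2$ regularity \cite{deSimon},
and absorbing the nonlinearity into such an estimate is the usual route to linearized stability (cf.\ \cite{PSZ}).
Smoothness in time comes from Angenent's parameter trick \cite{Angenent}.
Comparing spatial means with the kinetic system is an idea of Conway, Hoff and Smoller \cite{CHS},
and contracting rectangles appear in \cite{RauchSmoller, Brown}.
None of these works is needed to follow the proof.

\section{Preliminaries}
From now on, $\Omega$ and the parameters are fixed as in Theorem~\ref{th}, and constants depend on nothing else.
A bar denotes the mean over $\Omega$.

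\paragraph{Function spaces.}
We rely on two textbook facts; see \cite[Section~5.7]{Taylor} and \cite[Chapter~4]{AdamsFournier}, respectively.
\begin{itemize}
  \item[(F1)] For each integer $m \ge 0$, the operator $1 - \Delta$ is an isomorphism from $\sob{m+2} \cap \sobn$ onto $\sob m$.
    There is an orthonormal basis $(e_k)_{k \ge 0}$ of $L^2(\Omega)$ consisting of Neumann eigenfunctions,
    $-\Delta e_k = \kappa_k e_k$, with $0 = \kappa_0 < \kappa_1 \le \kappa_2 \le \dots \to \infty$.
  \item[(F2)] As $n \le 3$, we have $\sob1 \hookrightarrow L^4(\Omega)$ and $\sob2 \hookrightarrow C^0(\Ombar)$.
    Multiplication is bounded from $\sob2 \times \sob1$ to $\sob1$, and $\sob m$ is a Banach algebra for $m \ge 2$.
\end{itemize}
For $z \in L^2(\Omega; \R^2)$ and $j \in \{0, 1, 2, 3\}$, we set
\begin{align*}
  \hat z_k \defs \intom z e_k \in \R^2, \qquad
  \omega_k \defs 1 + \kappa_k, \qquad
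  \|z\|_j^2 \defs \sum_{k \ge 0} \omega_k^j |\hat z_k|^2, \qquad
  H_j \defs \{z : \|z\|_j < \infty\}.
\end{align*}
By (F1), $H_0$, $H_1$, $H_2$ and $H_3$ consist of the pairs of functions in
$L^2(\Omega)$, $\sob1$, $\sobn$ and $\sob3 \cap \sobn$, respectively,
and $\|\cdot\|_j$ is equivalent to the usual norm.
Note that $\|\ol z\|_j = |\Omega|^{1/2} |\ol z| \le \|z\|_0$ for every $j$.

\paragraph{The equation for the perturbation.}
In all cases, $\lambda_1 = \mu_1 \us - a_1 \vs$,
and $\sigma \defs a_2 \us + \mu_2 \vs - \lambda_2$ satisfies $\sigma \ge 0$ and $\sigma \vs = 0$.
Hence, in terms of $w \defs (u - \us, v - \vs)$, problem \eqref{prob} becomes
\begin{align}\label{eq:w}
  w_t = Lw + B(w, w), \qquad w(0) = w_0,
\end{align}
where $L \defs A \Delta + J$ and
\begin{gather*}
  A \defs \begin{pmatrix} D_1 & -\chi_1 \us \\ \chi_2 \vs & D_2 \end{pmatrix}, \qquad
  J \defs \begin{pmatrix} -\mu_1 \us & a_1 \us \\ -a_2 \vs & -\mu_2 \vs - \sigma \end{pmatrix}, \\
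  B(\varphi, \psi) \defs
  \begin{pmatrix}
    -\chi_1 \nabla \cdot (\varphi_1 \nabla \psi_2) + \varphi_1 (a_1 \psi_2 - \mu_1 \psi_1) \\
    \chi_2 \nabla \cdot (\varphi_2 \nabla \psi_1) - \varphi_2 (a_2 \psi_1 + \mu_2 \psi_2)
  \end{pmatrix}.
\end{gather*}
By (F2), multiplication by a function in $\sob2$ is bounded on $\sob1$ and on $\sob2$. Thus there is $C_B > 0$ with
\begin{align}\label{eq:B}
  \|B(\varphi, \psi)\|_j \le C_B \|\varphi\|_2 \|\psi\|_{j+2}
  \qquad \text{for $j \in \{0, 1\}$, $\varphi \in H_2$ and $\psi \in H_{j+2}$}.
\end{align}
Evolution equations are understood as identities in $H_0$ after integration in time.
A \emph{solution} of \eqref{eq:w} on $[0, T]$ is a function $w \in C^0([0, T]; H_2)$ satisfying it in this sense.
Every classical solution of \eqref{prob} in the class \eqref{class} gives such a solution.

\paragraph{The linearized problem.}
Under \eqref{h2} with $\lambda_2 \mu_1 \ne \lambda_1 a_2$, both diagonal entries of $J$ are negative,
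because $\us > 0$ and either $\vs > 0$ or $\sigma > 0$.
In the other cases, we have to set the constant mode aside. Accordingly, let
\begin{align*}
  Qz \defs
  \begin{cases}
    z & \text{under \eqref{h2} with $\lambda_2 \mu_1 \ne \lambda_1 a_2$}, \\
    z - \ol z & \text{otherwise}.
  \end{cases}
\end{align*}
This is an orthogonal projection in each $H_j$.

\begin{lemma}\label{lm:lin}
  There are $\gamma, C_L > 0$ with the following property.
  For $T > 0$, $j \in \{0, 1\}$, $z_0 \in H_{j+1}$ and $R \in L^2(0, T; H_j)$,
  the problem $z_t = Lz + R$, $z(0) = z_0$ has a unique solution
  $z \in C^0([0, T]; H_{j+1}) \cap L^2(0, T; H_{j+2})$, and
  \begin{align}\label{eq:lin}
    \sup_{t \in [0, T]} \ure^{\gamma t} \|Qz(t)\|_{j+1} + \|\ure^{\gamma t} Qz\|_{L^2(0, T; H_{j+2})}
    \le C_L \left( \|z_0\|_{j+1} + \|\ure^{\gamma t} QR\|_{L^2(0, T; H_j)} \right).
  \end{align}
  If $T \le 1$, then \eqref{eq:lin} also holds with $Q$ omitted on both sides.
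\end{lemma}
\begin{proof}
  With $M_k \defs J - \kappa_k A$, the coefficients of a solution are necessarily given by
  \begin{align}\label{eq:voc}
    \hat z_k(t) = \ure^{t M_k} \hat z_k(0) + \int_0^t \ure^{(t-s) M_k} \hat R_k(s) \,\mathrm ds.
  \end{align}
  Let $I$ be the set of modes retained by $Q$.
  Each of the matrices $-A$ and $M_k$, $k \in I$, has negative diagonal entries,
  a nonnegative upper right entry and a nonpositive lower left entry.
  It thus has negative trace and positive determinant, so its eigenvalues have negative real parts.

  Since $\omega_k^{-1} M_k \to -A$, the set $\mathcal M \defs \{\omega_k^{-1} M_k : k \in I\} \cup \{-A\}$ is compact.
  For some $\gamma > 0$, a single contour $\Gamma \subset \{\operatorname{Re} \zeta < -2\gamma\}$
  therefore encloses the eigenvalues of all $M \in \mathcal M$.
  Cauchy's formula $\ure^{sM} = \frac1{2\pi \mathrm i} \int_\Gamma \ure^{s\zeta} (\zeta - M)^{-1} \,\mathrm d\zeta$
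  yields $c_1 > 0$ with $|\ure^{sM}| \le c_1 \ure^{-2\gamma s}$ for all $M \in \mathcal M$ and $s \ge 0$.
  As $\omega_k \ge 1$, this gives
  \begin{align}\label{eq:kernel}
    \ure^{\gamma t} |\ure^{t M_k}| \le c_1 \ure^{-\gamma \omega_k t}
    \qquad \text{for $k \in I$ and $t \ge 0$}.
  \end{align}
  The function $t \mapsto \ure^{-\gamma \omega_k t}$ has norm $(\gamma \omega_k)^{-1}$ in $L^1(0, \infty)$
  and norm $(2\gamma \omega_k)^{-1/2}$ in $L^2(0, \infty)$.
  Multiplying \eqref{eq:voc} by $\ure^{\gamma t}$ and applying Young's inequality for convolutions, we find $c_2 > 0$ such that
  \begin{align*}
    \omega_k \sup_{[0, T]} |\ure^{\gamma t} \hat z_k|^2 + \omega_k^2 \int_0^T |\ure^{\gamma t} \hat z_k|^2
    \le c_2 \left( \omega_k |\hat z_k(0)|^2 + \int_0^T |\ure^{\gamma t} \hat R_k|^2 \right)
    \qquad \text{for $k \in I$}.
  \end{align*}
  We multiply by $\omega_k^j$ and sum over $I$.
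  This proves \eqref{eq:lin} and shows that $\sum_k \hat z_k e_k$ converges in
  $C^0([0, T]; H_{j+1}) \cap L^2(0, T; H_{j+2})$, so that \eqref{eq:voc} does define a solution.
  For $t \le 1$, \eqref{eq:kernel} holds for $k = 0$ as well if $c_1$ is enlarged, whence the last claim.
\end{proof}

\paragraph{Local existence.}
For the rest of the article, we fix $\eta > 0$ such that
\begin{align}\label{eq:eta}
  2 C_L C_B \eta < 1
  \qquad \text{and, if $\us > 0$,} \qquad
  2\eta \le |\Omega|^{1/2} \us.
\end{align}
We begin with uniqueness, since it enters the proof of smoothness.

\begin{lemma}\label{lm:unique}
  Let $w$ and $\tilde w$ be solutions of \eqref{eq:w} on $[0, T]$ with the same initial value.
  If $\|w\|_2 < \eta$ on $[0, T]$, then $w = \tilde w$.
\end{lemma}
\begin{proof}
  As we may restart at the last time up to which the solutions agree, it suffices to show that they agree for a short time.
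  We may hence assume that $T \le 1$ and $\|\tilde w\|_2 < \eta$ on $[0, T]$.
  The difference $z \defs w - \tilde w$ solves $z_t = Lz + R$, $z(0) = 0$ with $R \defs B(z, w) + B(\tilde w, z)$,
  and $\|R\|_0 \le 2 C_B \eta \|z\|_2$ by \eqref{eq:B}. Lemma~\ref{lm:lin} with $j = 0$ gives
  \begin{align*}
    \|\ure^{\gamma t} z\|_{L^2(0, T; H_2)} \le 2 C_L C_B \eta \, \|\ure^{\gamma t} z\|_{L^2(0, T; H_2)},
  \end{align*}
  so $z = 0$ by \eqref{eq:eta}.
\end{proof}

Let us call a solution $w$ on $[0, T]$ \emph{small} if $w \in L^2(0, T; H_3)$, if $\|w\|_2 < \eta$ on $[0, T]$
and if the corresponding functions $u$ and $v$ are nonnegative and belong to $C^\infty(\Ombar \times (0, T))$.

\begin{lemma}\label{lm:local}
  There is $\delta > 0$ such that \eqref{eq:w} has a small solution on $[0, 1]$
  whenever $w_0 = (u_0 - \us, v_0 - \vs) \in H_2$ satisfies $\|w_0\|_2 < \delta$ and $u_0, v_0 \ge 0$.
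\end{lemma}
\begin{proof}
  \emph{Existence.}
  Let $X$ be the Banach space of all $w \in C^0([0, 1]; H_2) \cap L^2(0, 1; H_3)$ with $w_t \in L^2(0, 1; H_1)$,
  normed by the sum of these three norms. By \eqref{eq:B},
  \begin{align*}
    \Phi(\theta, w_0, w) \defs \big( w_t - \theta (Lw + B(w, w)), \ w(0) - w_0 \big)
  \end{align*}
  defines a continuous polynomial, and hence smooth, map from $\R \times H_2 \times X$ to $L^2(0, 1; H_1) \times H_2$.
  It vanishes at $(1, 0, 0)$, where its derivative with respect to $w$ is $z \mapsto (z_t - Lz, z(0))$.
  This is an isomorphism by Lemma~\ref{lm:lin} with $j = 1$.
  The implicit function theorem provides $\delta \in (0, 1)$ and a smooth map $(\theta, w_0) \mapsto w^\theta \in X$,
  defined for $|\theta - 1| < \delta$ and $\|w_0\|_2 < \delta$,
  with $\Phi(\theta, w_0, w^\theta) = 0$ and $\|w^\theta\|_X < \eta$.
  We fix $w_0$ and set $w \defs w^1$.

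  \emph{Smoothness in time.}
  For $\theta \in (1 - \delta, 1)$, the function $t \mapsto w^\theta(t/\theta)$ solves \eqref{eq:w} on $[0, \theta]$.
  By Lemma~\ref{lm:unique}, $w(\theta t) = w^\theta(t)$ for all $t \in [0, 1]$.
  Since evaluation at $t$ is a bounded linear map from $X$ to $H_2$, the right-hand side is smooth in $\theta$.
  It follows that $w \in C^\infty((0, 1); H_2)$ and
  \begin{align*}
    t^m w^{(m)}(\theta t) = (\partial_\theta^m w^\theta)(t) \qquad \text{for $t \in (0, 1]$ and $m \ge 0$}.
  \end{align*}
  As $\partial_\theta^m w^\theta \in X$ and $\theta$ may be taken arbitrarily close to $1$,
  all derivatives $w^{(m)}$ lie in $L^2_{\mathrm{loc}}((0, 1); H_3)$.
  Therefore $w \in C^\infty((0, 1); H_3)$.

  \emph{Nonnegativity.}
  The functions $F \defs \lambda_1 - \mu_1 u + a_1 v$ and $G \defs \lambda_2 - \mu_2 v - a_2 u$ are bounded by (F2).
  Testing the equation for $u$ with $-u_-$, where $u_- \defs \max\{-u, 0\}$, we obtain
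  \begin{align*}
    \frac12 \frac{\mathrm d}{\mathrm dt} \intom u_-^2
    = -D_1 \intom |\nabla u_-|^2 + \chi_1 \intom u_- \nabla v \cdot \nabla u_- + \intom F u_-^2
    \le \left( \frac{\chi_1^2}{4 D_1} \|\nabla v\|_{L^\infty(\Omega)}^2 + \|F\|_{L^\infty(\Omega)} \right) \intom u_-^2.
  \end{align*}
  The bracket is integrable over $(0, 1)$ because $w \in L^2(0, 1; H_3)$.
  Gr\"onwall's lemma gives $u_- = 0$, and $v \ge 0$ follows in the same way.

  \emph{Smoothness in space.}
  We rewrite the equations as
  \begin{align*}
    \begin{pmatrix} D_1 & -\chi_1 u \\ \chi_2 v & D_2 \end{pmatrix}
    \begin{pmatrix} \Delta u \\ \Delta v \end{pmatrix}
    = \begin{pmatrix} u_t + \chi_1 \nabla u \cdot \nabla v - uF \\ v_t - \chi_2 \nabla u \cdot \nabla v - vG \end{pmatrix}.
  \end{align*}
  Suppose that $u, v \in C^\infty((0, 1); \sob m)$ for some $m \ge 3$, as we know for $m = 3$.
  The entries of the matrix and of the right-hand side are then smooth functions of $t$
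  with values in the Banach algebra $\sob{m-1}$.
  The determinant $D_1 D_2 + \chi_1 \chi_2 uv$ is at least $D_1 D_2$ and hence invertible in this algebra.
  Since inversion in a Banach algebra is smooth, Cramer's rule gives $\Delta u, \Delta v \in C^\infty((0, 1); \sob{m-1})$,
  and (F1) gives $u, v \in C^\infty((0, 1); \sob{m+1})$.
  By induction and Sobolev's embedding theorem, $u, v \in C^\infty(\Ombar \times (0, 1))$.
\end{proof}

\section{Estimates for small solutions}
The constants in this section do not depend on the length $T$ of the time interval.
Our first estimate is valid for all parameters.

\begin{lemma}\label{lm:exp}
  Every small solution on $[0, T]$ satisfies
  \begin{align*}
    \|Qw(t)\|_2 \le C_L \|w_0\|_2 \, \ure^{-\gamma t} \qquad \text{for all $t \in [0, T]$}.
  \end{align*}
\end{lemma}
\begin{proof}
  The function $b \defs w - Qw$ is either $0$ or $\ol w$.
  In both cases, $\|b\|_3 \le \|w\|_2 < \eta$ and $QB(b, b) = 0$.
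  From $B(w, w) = B(w, Qw) + B(Qw, b) + B(b, b)$ and \eqref{eq:B}, we thus infer that
  \begin{align*}
    \|QB(w, w)\|_1 \le 2 C_B \eta \|Qw\|_3.
  \end{align*}
  We now use \eqref{eq:lin} with $j = 1$ and $R = B(w, w)$.
  By \eqref{eq:eta}, the term containing $R$ is at most $\|\ure^{\gamma t} Qw\|_{L^2(0, T; H_3)}$,
  which is finite and can be subtracted from both sides.
\end{proof}

It remains to control the means in the degenerate case. This is where the signs of $u$ and $v$ matter.

\begin{lemma}\label{lm:deg}
  In the degenerate case, there are $\eps_1, K_1, K_2 > 0$ such that for each $\eps \in (0, \eps_1]$,
  every small solution on $[0, T]$ with $\|w_0\|_2 < \eps$ satisfies
  \begin{align*}
    \|w(t)\|_2 \le \left( \frac1{K_1 \eps} + K_2 t \right)^{-1} \qquad \text{for all $t \in [0, T]$}.
  \end{align*}
\end{lemma}
\begin{proof}
  Here $\vs = 0$, $\lambda_1 = \mu_1 \us$ and $\lambda_2 = a_2 \us$.
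  Let $p \defs \ol u - \us$, $q \defs \ol v \ge 0$ and $h(t) \defs \eps \ure^{-\gamma t}$.
  We integrate the equations over $\Omega$ and use that
  $\ol{\varphi \psi} = \ol \varphi \, \ol \psi + \ol{(\varphi - \ol \varphi)(\psi - \ol \psi)}$.
  This gives $p, q \in C^1([0, T])$ and
  \begin{align}\label{eq:means}
    p' = \ol u \, (a_1 q - \mu_1 p) + r_1, \qquad
    q' = -q (a_2 p + \mu_2 q) + r_2,
  \end{align}
  where $r_1$ and $r_2$ are means of quadratic forms in $Qw = w - \ol w$.
  By Lemma~\ref{lm:exp}, $|r_1| + |r_2| \le c_1 h^2$ for some $c_1 > 0$. Moreover,
  \begin{align}\label{eq:ubar}
    \ol u \ge |p|.
  \end{align}
  Indeed, if $\us = 0$, then $p = \ol u \ge 0$, while otherwise $|p| \le |\Omega|^{-1/2} \eta \le \us/2$ by \eqref{eq:eta}.

  Now consider the Lipschitz function
  \begin{align*}
    y \defs \max\left\{ q, \ \frac{\mu_1}{2 a_1} p, \ -\frac{2 a_2}{\mu_2} p \right\}.
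  \end{align*}
  As $q \ge 0$, it is bounded above and below by positive multiples of $|\ol w|$.
  At almost every time, $y'$ exists and equals the derivative of each entry attaining the maximum.
  We go through the three entries, using \eqref{eq:means} and \eqref{eq:ubar}.
  \begin{itemize}
    \item If $y = q$, then $a_2 p \ge -\frac{\mu_2}2 q$, so $q' \le -\frac{\mu_2}2 q^2 + |r_2|$.
    \item If $y = \frac{\mu_1}{2 a_1} p$, then $0 \le a_1 q \le \frac{\mu_1}2 p$,
      so $p' \le -\frac{\mu_1}2 \ol u p + |r_1| \le -\frac{\mu_1}2 p^2 + |r_1|$.
    \item If $y = -\frac{2 a_2}{\mu_2} p$, then $p \le 0 \le q$,
      so $-p' \le -\mu_1 \ol u |p| + |r_1| \le -\mu_1 p^2 + |r_1|$.
  \end{itemize}
  Hence there are $c_2, c_3 > 0$ with $y' \le -2 c_2 y^2 + c_3 h^2$ almost everywhere.

  Let $\eps \le \eps_1 \defs \gamma/(2 c_2 + c_3)$. Then $h' = -\gamma h \le -(2 c_2 + c_3) h^2$, so that $Y \defs y + h > 0$ satisfies
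  \begin{align*}
    Y' \le -2 c_2 (y^2 + h^2) \le -c_2 Y^2 \qquad \text{almost everywhere}.
  \end{align*}
  Integration yields $Y(t) \le (Y(0)^{-1} + c_2 t)^{-1}$.
  Finally, there is $c_4 > 0$ with $Y(0) \le c_4 \eps$ and, by Lemma~\ref{lm:exp},
  $\|w\|_2 \le |\Omega|^{1/2} |\ol w| + C_L h \le c_4 Y$.
  The claim follows with $K_1 \defs c_4^2$ and $K_2 \defs c_2/c_4$.
\end{proof}

\section{Proof of Theorem~\ref{th}}
The decay estimates allow us to apply Lemma~\ref{lm:local} again and again.

\begin{proof}[Proof of Theorem~\ref{th}]
  Passing to an equivalent norm only changes $\eps_0$, $K_1$ and $K_2$,
  so we may measure $w_0$ and $w(t)$ by $\|\cdot\|_2$.

  Under \eqref{h1}, $\intom u$ and $\intom v$ are conserved, and the condition on the initial masses gives $\ol w = 0$.
  Thus $Qw = w$ unless we are in the degenerate case.
  By Lemma~\ref{lm:exp} and Lemma~\ref{lm:deg}, there are therefore $\eps_0, K_1, K_2 > 0$ such that,
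  for $\eps \le \eps_0$ and initial data as in the theorem,
  every small solution obeys \eqref{rate} on its interval of definition.
  In particular, it satisfies $\|w\|_2 \le K_1 \eps$.
  We decrease $\eps_0$ so that $\max\{1, K_1\} \eps_0 < \delta$, with $\delta$ from Lemma~\ref{lm:local}.

  That lemma provides a small solution on $[0, 1]$.
  If $w$ is a small solution on $[0, T]$ for some $T \ge 1$, then $\|w(T - \frac12)\|_2 < \delta$,
  so Lemma~\ref{lm:local} gives a small solution on $[T - \frac12, T + \frac12]$ starting from $w(T - \frac12)$.
  By Lemma~\ref{lm:unique}, the two agree on $[T - \frac12, T]$ and hence combine to a small solution on $[0, T + \frac12]$.
  By induction, we obtain a global nonnegative classical solution satisfying \eqref{class} and \eqref{rate}.
  By Lemma~\ref{lm:unique} once more, there is no other solution in the class \eqref{class}.
\end{proof}

\section{Possible generalizations of Theorem~\ref{th}}
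We close by recording how the proof depends on the directions of the two taxis terms.

\begin{remark}
  The signs of $\chi_1$ and $\chi_2$ served only to make the determinants in Lemma~\ref{lm:lin} and Lemma~\ref{lm:local} positive.
  Theorem~\ref{th} therefore holds for all $\chi_1, \chi_2 \in \R$ such that
  \begin{align*}
    \det A > 0 \qquad \text{and} \qquad \det(J - \kappa_k A) > 0 \quad \text{for all $k \ge 1$}.
  \end{align*}
  The only change is to choose $\eta$ so small that $\|w\|_2 < \eta$ implies $D_1 D_2 + \chi_1 \chi_2 uv \ge \frac12 \det A$.
  If $\vs = 0$, all these matrices are triangular and the conditions hold automatically.
  That the signs should be irrelevant in this situation was already noted in \cite[Section~6]{Fuest}.
\end{remark}

\end{document}
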